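\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{enumerate}
\usepackage{color}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tep}{\tilde\varepsilon}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\Lb}{\bar{\mathcal{L}}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\definecolor{boxback}{gray}{0.95}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Convergence of local kernel diffusion maps by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the local kernel diffusion maps of Banisch et al.\ converge to backward and forward Kolmogorov operators, whatever the sampling density. The proof rests on one symmetry: after rescaling, a Gaussian kernel integral over a submanifold is a smooth and even function of the square root of the scale parameter. This treats the kernel, its transpose and the density estimate at once, and only a first order Taylor term of the kernel has to be computed. We obtain a linear error bound with no relation imposed between the two scale parameters. The limit is the one originally stated whenever the diffusion matrix preserves the tangent spaces. In all other cases the original formula fails, and the same proof gives the correct one.
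\end{abstract}

\section{Introduction}

Many methods for analyzing point clouds turn pairwise similarities into a Markov chain on the points and read off structure from its eigenvectors. They are justified by limit theorems: if the points fill a manifold $\op{M}$ and the range of the similarity kernel shrinks, then the generator of the chain approaches a differential operator on $\op{M}$.

Belkin and Niyogi \cite{BN03} related radial kernels to the Laplacian, and Coifman and Lafon \cite{CL06} showed how a kernel density estimate removes the influence of the sampling density $q$. Berry and Sauer \cite{BS16} built a drift $b$ and a diffusion matrix $A$ into the kernel. Banisch, Trstanova, Bittracher, Klus and Koltai \cite{BTBKK20} combined the two ideas in their local kernel diffusion maps (LKDmap). Their main result \cite[Theorem 5.1]{BTBKK20} states that the two LKDmap matrices converge pointwise to the backward and forward generators associated with $A$ and $b$, independently of $q$.

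The proof of that result imports three expansions: one for the local kernel and one for its transpose from \cite{BS16}, and one for the density estimate from \cite{CL06}. The first is obtained by expanding the embedding, the kernel, the volume element and the test function through third order on a shrinking ball. The resulting series in two scale parameters are then multiplied and divided. Gilani and Harlim \cite{GH19} derive the backward statement from the same imported expansions. Sule, Evans and Cameron \cite{SEC23} compute the next order for the isotropic target measure variant, and Soulsby et al.\ \cite{SJGS26} obtain expansions of the same type for another family of local kernels.

In this article, we prove the theorem from scratch, using only calculus and the law of large numbers. There are three simplifications. First, the \emph{existence} of all three expansions follows from a single change of sign in one integral, without computing any coefficient. Second, the coefficient is needed only for functions that vanish at the base point, so a first order expansion of the kernel suffices and the volume element plays no role. Third, we write both generators as differences whose leading terms cancel exactly. The density estimate is then needed only to leading order, and no series have to be divided.

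One point of the statement needs correction. If $\op{M}$ has positive codimension and $A$ couples tangent and normal directions, then the limit given in \cite{BTBKK20} is not the true one. We determine the limit for every $A$ and $b$, and it agrees with that of \cite{BTBKK20} when there is no such coupling. Our theorem therefore contains every case in which the original statement is true.

The individual tools are classical. Rescaling and parity belong to Laplace's method and to the heat calculus \cite[Chapter 7]{Mel93}, and the vanishing of odd terms is used for isotropic kernels in \cite{Sin06,LL25}. Graph coordinates appear in \cite{CL06,BS16}, and passing to the transpose by duality goes back to \cite{BS16}. Ting, Huang and Jordan \cite{THJ10} identify backward limits from two moments. The covering argument in Lemma \ref{lemma:mass} is standard in nonparametric regression \cite[Chapter 5]{GKKW02}. Our contribution is to combine these tools into a complete and short proof.

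Section \ref{sec:kernels} fixes the setting. The main result is stated in Section \ref{sec:LKD}, and Section \ref{sec:TMD} contains the other two limit theorems of \cite{BTBKK20}, which follow from the same argument. Section \ref{sec:examples} explains the correction by examples. The whole proof is contained in Appendices \ref{sec:prelim} and \ref{sec:proofs}.

\section{Isotropic and anisotropic kernels}\label{sec:kernels}

Let $\op{M}\subset\R^N$ be a compact smooth submanifold of dimension $d\geq 1$, with or without boundary, and let $dy$ be its volume measure. The points $x_1,x_2,\ldots$ are drawn independently from a density $q\geq 0$ on $\op{M}$. Almost surely they all lie in the open set
\[
\Omega=\{x\in\op{M}\setminus\partial\op{M} : q(x)>0\}.
\]
For a sample of size $m$ we write $[f]=(f(x_1),\ldots,f(x_m))^T$, and $\mathbf{1}$ is the constant function. Let $b:\op{M}\to\R^N$, let $A(x)$ be a symmetric positive definite $N\times N$ matrix for each $x\in\op{M}$, and put $S=A^{-1}$. We take $q$, $A$ and $b$ to be smooth, as is tacitly done in \cite{BTBKK20}. With $|v|_x^2=v^TS(x)v$, the local kernel is
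\begin{equation}\label{eq:kernel}
k_\ep^{A,b}(x,y)=\exp\left(-\frac{|x-y+\ep b(x)|_x^2}{4\ep}\right),\qquad 0<\ep\leq 1 .
\end{equation}
The isotropic kernel $k_\ep$ is the case $A=I$, $b=0$. The operators to be approximated are
\begin{equation}\label{eq:L}
\op{L}f=b\cdot\nabla f+A_{ij}\nabla_i\nabla_jf,\qquad
\op{L}^*f=-\nabla\cdot(bf)+\nabla_i\nabla_j(A_{ij}f).
\end{equation}
Here $\nabla$ is the covariant derivative on $\op{M}$, and repeated indices are summed over an orthonormal tangent frame. As in \cite{BS16}, $b$ and $A$ enter through their tangential parts $Pb$ and $PAP$, where $P$ is the orthogonal projection onto $T_x\op{M}$.

We also need the coefficients that the kernel actually sees. Let $Z$ be the Gaussian vector in $T_x\op{M}$ with density
\[
\mu(x)^{-1}e^{-|z|_x^2/4},\qquad \mu(x)=\int_{T_x\op{M}}e^{-|z|_x^2/4}\,dz .
\]
With $\II$ denoting the second fundamental form at $x$, which takes values in the normal space, set
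\begin{equation}\label{eq:effective}
\bar A=\tfrac12\mathbf{E}[ZZ^T]=\big(PSP|_{T_x\op{M}}\big)^{-1},\qquad
\bar b=\bar APSb-\tfrac14\mathbf{E}\big[\big(Z^TS\,\II(Z,Z)\big)Z\big].
\end{equation}
Let $\Lb$ and $\Lb^*$ be the operators \eqref{eq:L} with coefficients $\bar A$ and $\bar b$. They are formal adjoints of each other.

We call $A$ \emph{adapted} if $A(x)T_x\op{M}=T_x\op{M}$ for all $x$. This is automatic if $d=N$ or if $A$ is a scalar function times $I$. If $A$ is adapted, then $S$ commutes with $P$. Hence $\bar A=PAP$ on $T_x\op{M}$ and $\bar APSb=Pb$, and the expectation in $\bar b$ vanishes because $SZ$ is tangent. Thus
\begin{equation}\label{eq:adapted}
\Lb=\op{L}\quad\text{and}\quad\Lb^*=\op{L}^*\qquad\text{if $A$ is adapted.}
\end{equation}

\section{Local kernel diffusion maps}\label{sec:LKD}

The algorithm of \cite{BTBKK20} uses a scale $\ep$ for the dynamics and a second scale $\tep$ for the density estimate.

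\begin{center}
\colorbox{boxback}{\begin{minipage}{0.93\textwidth}
\vspace{0.2cm}
\begin{center}\textbf{The LKDmap matrices}\end{center}
\begin{enumerate}[(i)]
\item Put $\hat q(x)=\sum_{j=1}^m k_{\tep}(x,x_j)$ and $D=\diag\big(1/\hat q(x_i)\big)$.
\item Put $K_{ij}=k_\ep^{A,b}(x_i,x_j)$ and $\tilde D=\diag\big(KD[\mathbf{1}]\big)$.
\item The backward and forward matrices are
\begin{equation}\label{eq:matrices}
L_{\ep,\tep}=\ep^{-1}\big(\tilde D^{-1}KD-I\big),\qquad
L^*_{\ep,\tep}=\ep^{-1}\big(K^TD\tilde D^{-1}-I\big).
\end{equation}
\end{enumerate}
\vspace{0.1cm}
\end{minipage}}
\end{center}

As in the proof in \cite{BTBKK20}, the sample size tends to infinity first. The following theorem is proved in Appendix \ref{sec:proof_LKD}.

\begin{theorem}[Convergence of LKDmap]\label{thm:LKD}
In the setting of Section \ref{sec:kernels}, the following holds almost surely for every smooth $f:\op{M}\to\R$ and every $k$. The limits below exist, and as $(\ep,\tep)\to(0,0)$ in any manner,
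\begin{align*}
\lim_{m\to\infty}(L_{\ep,\tep}[f])_k&=\Lb f(x_k)+\op{O}(\ep+\tep),\\
\lim_{m\to\infty}(L^*_{\ep,\tep}[f])_k&=\Lb^* f(x_k)+\op{O}(\ep+\tep).
\end{align*}
The errors are uniform for $x_k$ in compact subsets of $\Omega$. If $A$ is adapted, the limits are $\op{L}f(x_k)$ and $\op{L}^*f(x_k)$.
\end{theorem}

The last sentence is the conclusion of \cite[Theorem 5.1]{BTBKK20}. The manifold may have a boundary, $q$ may have zeros, and $b$ need not be tangent. The two scales are unrelated, whereas the proof in \cite{BTBKK20} leaves remainders in $\tep$ alone that are subsequently divided by $\ep$.

\begin{remark}
The $k$th row of $L_{\ep,\tep}$ depends on the coefficients only through $A(x_k)$ and $b(x_k)$, and the exceptional null set in our proof does not depend on them at all. Applying the theorem to these constant coefficients shows that the backward limit holds at each data point with no regularity assumption on $A$ or $b$.
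\end{remark}

\section{Target measure diffusion maps and uncorrected kernels}\label{sec:TMD}

Two further constructions in \cite{BTBKK20} are of the form \eqref{eq:matrices} with a different matrix $D$. Given a smooth target density $\pi>0$ on $\op{M}$, the target measure diffusion map $L_{\ep,\pi}$ is the backward matrix for $A=I$, $b=0$, $\tep=\ep$ and $D=\diag(\pi^{1/2}(x_i)/\hat q(x_i))$. The uncorrected matrices $L_\ep$ and $L_\ep^*$ of Berry and Sauer correspond to $D=I$. The next result, proved in Appendix \ref{sec:proof_TMD}, gives Theorem 3.1 of \cite{BTBKK20} and, for adapted $A$, Theorem 4.1 of \cite{BTBKK20}.

\begin{theorem}[Other normalizations]\label{thm:TMD}
Almost surely, for every smooth $f:\op{M}\to\R$ and every $k$,
\begin{align*}
\lim_{m\to\infty}(L_{\ep,\pi}[f])_k&=\big(\Delta f+\nabla\log\pi\cdot\nabla f\big)(x_k)+\op{O}(\ep),\\
\lim_{m\to\infty}(L_{\ep}[f])_k&=\big(\Lb f+2q^{-1}\bar A_{ij}\nabla_if\,\nabla_jq\big)(x_k)+\op{O}(\ep),\\
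\lim_{m\to\infty}(L^*_{\ep}[f])_k&=\big(\Lb^* f-q^{-1}f\Lb q\big)(x_k)+\op{O}(\ep).
\end{align*}
\end{theorem}

\section{Examples}\label{sec:examples}

We show that \eqref{eq:effective} cannot be replaced by the tangential parts of $A$ and $b$.

\subsection{Restricting the inverse}

Let $\op{M}=[0,1]\times\{0\}\subset\R^2$, $b=0$ and
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad S=\begin{pmatrix}1&-1\\-1&2\end{pmatrix}.
\]
Then $k^{A,0}_\ep=k_\ep$ on $\op{M}\times\op{M}$, so $A$ and $I$ produce identical matrices. However, \eqref{eq:L} gives $2f''$ for the first and $f''$ for the second. The kernel restricts $A^{-1}$ to the tangent space, while the moment formula taken over from \cite{BS16} restricts $A$.

In general, splitting $A$ into tangent and normal blocks gives $\bar A=A_{11}-A_{12}A_{22}^{-1}A_{12}^T$, which equals $A_{11}$ only if $A_{12}=0$. So at any point where $A$ does not preserve the tangent space, $\Lb$ and $\op{L}$ have different second order terms, and so do their adjoints.

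\subsection{Drift induced by curvature}

Correcting the second order term alone is not enough. Let $\op{M}$ be the unit circle, with unit tangent $\tau$ and outer normal $n$. Take $b=0$ and $S=I+\sigma(\tau n^T+n\tau^T)$ with a constant $|\sigma|<1$. Then $Z=\zeta\tau$, where $\zeta$ has variance $2$, and $\II(Z,Z)=-\zeta^2n$. Hence $\bar b=\frac14\sigma\mathbf{E}[\zeta^4]\tau=3\sigma\tau$. In terms of arc length, the backward limit is $f''+3\sigma f'$, although no drift was prescribed.

\section{Conclusion}

The three limit theorems of \cite{BTBKK20} follow from one parity argument and two exact cancellations. The proof also shows when LKDmap approximates the intended operators: the diffusion matrix has to preserve the tangent spaces. This deserves attention when $A$ is estimated from data in the ambient space. Like the original theorems, our results concern pointwise convergence after the large sample limit. We have not addressed finite sample rates or spectral convergence.

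\begin{appendices}
\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prelim}

Define
\[
\op{G}_\ep u(x)=\ep^{-d/2}\int_{\op{M}}k_\ep^{A,b}(x,y)u(y)\,dy,\qquad
\op{G}^*_\ep u(x)=\ep^{-d/2}\int_{\op{M}}k_\ep^{A,b}(y,x)u(y)\,dy,
\]
and write $\op{H}_\ep$ for $\op{G}_\ep$ in the case $A=I$, $b=0$.

Functions may depend on $(\ep,\tep)$. From now on, $u=\op{O}(\delta)$ means that on each compact subset of $\Omega$, $u$ and each of its derivatives are bounded by a constant times $\delta$ for all small $\ep,\tep$. Such estimates are preserved by differential operators with smooth coefficients and by multiplication with $\op{O}(1)$. If $u=u_0+\op{O}(\delta)$ with $\delta\to0$ and $u_0$ fixed, smooth and positive on $\Omega$, then $1/u=1/u_0+\op{O}(\delta)$. We call $u$ \emph{admissible} if $u=\op{O}(1)$ and $\|u\|_{L^1(\op{M})}$ is bounded.

\begin{lemma}\label{lemma:parity}
There is a smooth function $\omega$ on $\Omega$ such that for every admissible $u$,
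\begin{align*}
\op{G}_\ep u&=\mu u+\ep\big(\mu\Lb u+\omega u\big)+\op{O}(\ep^2),\\
\op{G}^*_\ep u&=\mu u+\ep\big(\Lb^*(\mu u)+\omega u\big)+\op{O}(\ep^2).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Parity.} Fix $x_0\in\Omega$ and let $T=T_{x_0}\op{M}$. Parametrize a neighborhood of $x_0$ in $\Omega$ as a graph over a ball $V\subset T$ centered at $0$:
\[
\phi(s)=x_0+s+\psi(s),\qquad\psi(s)\perp T,\qquad\psi(0)=0,\quad\psi'(0)=0,\quad\psi''(0)=\II .
\]
Let $J$ be the volume density in this chart, and choose $\chi\in C_c^\infty(\phi(V))$ equal to $1$ near $x_0$. We consider $x=\phi(s)$ in a small neighborhood of $x_0$ at positive distance from $\supp(1-\chi)$. For $y\in\supp(1-\chi)$, both kernels and their $s$-derivatives are exponentially small in $1/\ep$. The part $(1-\chi)u$ therefore contributes at most $C\ep^2\|u\|_{L^1}$ to any given derivative of $\op{G}_\ep u$ or $\op{G}_\ep^*u$.

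For the part $\chi u$, put $U=J\cdot(\chi u)\circ\phi$, extended by zero, and substitute $\ep=h^2$, $y=\phi(s+hz)$. Then $y-x=h\eta$ with $\eta=\int_0^1\phi'(s+thz)z\,dt$, and the two integrals become
\begin{equation}\label{eq:F}
F(h,s)=\int_Te^{-Q/4}\,U(s+hz)\,dz,\qquad
Q=\begin{cases}|\eta-hb(x)|_x^2&\text{for }\op{G}_\ep,\\[2pt]|\eta+hb(y)|_y^2&\text{for }\op{G}^*_\ep.\end{cases}
\end{equation}
With $u$ held fixed, this formula makes sense for all $|h|\leq1$, and the integrand is smooth in $(h,s)$. Where it is nonzero, the segment from $s$ to $s+hz$ stays in a fixed compact subset of $V$. The $T$-component of $\eta$ is $z$, so $Q\geq c|z|^2-C$ with $c>0$. Hence each derivative of the integrand of order $r$ in $(h,s)$ is bounded by $\|u\|_{C^r(\supp\chi)}$ times a fixed polynomial in $|z|$ times $e^{-c|z|^2/4}$. So $F$ is smooth, and we may differentiate under the integral.

The map $(h,z)\mapsto(-h,-z)$ fixes $y$ and reverses $\eta$, so it leaves the integrand unchanged. Thus \emph{$F$ is even in $h$}, and Taylor's theorem gives
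\[
F(h,s)=F(0,s)+\tfrac12h^2\,\partial_h^2F(0,s)+R(h,s),\qquad
\|R(h,\cdot)\|_{C^r}\leq C_rh^4\|u\|_{C^{r+4}(\supp\chi)} .
\]
In both cases $F(0,s)=\mu(x)u(x)$, since $z\mapsto\phi'(s)z$ maps $T$ onto $T_x\op{M}$ with Jacobian $J(s)$. By \eqref{eq:F}, $\frac12\partial_h^2F(0,s)$ is a linear differential operator with smooth coefficients applied to $u$. Call it $\op{B}$ in the first case and $\op{B}'$ in the second. Covering compact sets by finitely many such neighborhoods, we obtain for admissible $u$
\begin{equation}\label{eq:existence}
\op{G}_\ep u=\mu u+\ep\op{B}u+\op{O}(\ep^2),\qquad
\op{G}^*_\ep u=\mu u+\ep\op{B}'u+\op{O}(\ep^2).
\end{equation}
The local operators fit together on $\Omega$, because these expansions determine them uniquely.

\smallskip
\emph{The coefficient.} Put $\omega=\op{B}\mathbf{1}$. For smooth $f$, the value $(\op{B}f-\omega f)(x_0)$ is the coefficient of $h^2$ in $F(h,0)$ for $u=f-f(x_0)$. The metric in our chart is $I+\psi'^T\psi'=I+O(|s|^2)$, so $J=1+O(|s|^2)$ and the Christoffel symbols vanish at $0$. Also $\eta=z+\frac h2\II(z,z)+O(h^2)$ at $s=0$. For fixed $z$, with all coefficients taken at $x_0$, this gives
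\begin{align*}
U(hz)&=h\,z\cdot\nabla f+\tfrac12h^2z_iz_j\nabla_i\nabla_jf+O(h^3),\\
e^{-Q/4}&=e^{-|z|_{x_0}^2/4}\Big(1+\tfrac14h\,z^TS\big(2b-\II(z,z)\big)+O(h^2)\Big).
\end{align*}
Integrating the $h^2$ term of the product and using \eqref{eq:effective}, we find
\[
\op{B}f-\omega f=\mu\,\mathbf{E}\Big[\tfrac12Z_iZ_j\nabla_i\nabla_jf+\tfrac14(Z\cdot\nabla f)\,Z^TS\big(2b-\II(Z,Z)\big)\Big]=\mu\Lb f
\]
at $x_0$, which was arbitrary.

\smallskip
\emph{The transpose.} For $u,v\in C_c^\infty(\Omega)$, Fubini's theorem gives $\int v\,\op{G}_\ep u=\int u\,\op{G}^*_\ep v$. Comparing coefficients of $\ep$ in \eqref{eq:existence} shows that $\op{B}'$ is the formal adjoint of $\op{B}=\mu\Lb+\omega$. That is, $\op{B}'u=\Lb^*(\mu u)+\omega u$.
\end{proof}

The second lemma supplies the $L^1$ bounds. It spares us any analysis near $\partial\op{M}$ or near the zeros of $q$.

\begin{lemma}\label{lemma:mass}
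There is a constant $C$ such that $\int_{\op{M}}\rho/\op{G}_\ep\rho\;dy\leq C$ for all $\ep\in(0,1]$ and all integrable $\rho\geq0$ with positive integral.
\end{lemma}

\begin{proof}
As a finite union of Lipschitz images of the $d$-cube, $\op{M}$ can be partitioned into at most $C'\ep^{-d/2}$ Borel sets $E$ of diameter at most $\sqrt\ep$. By \eqref{eq:kernel}, $k_\ep^{A,b}\geq c$ on $E\times E$ for a fixed $c>0$. Hence $\op{G}_\ep\rho\geq c\,\ep^{-d/2}\int_E\rho$ on $E$, and each $E$ contributes at most $\ep^{d/2}/c$ to the integral.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:LKD}}\label{sec:proof_LKD}

Let $\nu_m$ be the empirical measure of the sample. By the strong law of large numbers, applied to a countable dense subset of $C(\op{M})$, almost surely $\nu_m\to q\,dy$ weakly. On this event, if $\kappa$ is a continuous kernel and $u_m\to u$ in $C(\op{M})$, then
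\[
\int\kappa(\cdot,y)u_m(y)\,\nu_m(dy)\to\int\kappa(\cdot,y)u(y)q(y)\,dy
\]
pointwise, and hence uniformly by equicontinuity. Apply this successively to $\hat q/m$, to $KD[f]$ and $KD[\mathbf{1}]$, and to $K^TD\tilde D^{-1}[f]$. Each denominator has a strictly positive continuous limit on $\op{M}$, and the normalizing powers of $\ep$ and $\tep$ cancel. With
\[
w=\frac{q}{\op{H}_{\tep}q},\qquad g=\frac{f}{\op{G}_\ep w},
\]
we conclude that $(L_{\ep,\tep}[f])_k$ and $(L^*_{\ep,\tep}[f])_k$ converge to the values at $x_k$ of
\begin{equation}\label{eq:population}
\Lambda f=\frac{\op{G}_\ep(wf)-f\,\op{G}_\ep w}{\ep\,\op{G}_\ep w}
\qquad\text{and}\qquad
\Lambda^*f=\frac{\op{G}^*_\ep(wg)-g\,\op{G}_\ep w}{\ep}.
\end{equation}

For the isotropic kernel $\mu$ is a constant, so Lemma \ref{lemma:parity} applied to $\op{H}_{\tep}q$ gives
\begin{equation}\label{eq:w}
w=w_0+\op{O}(\tep)
\end{equation}
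with a constant $w_0>0$. By Lemma \ref{lemma:mass} for the same kernel, $w$ and $wf$ are admissible. Lemma \ref{lemma:parity} now gives $\op{G}_\ep w=\mu w_0+\op{O}(\ep+\tep)$, and therefore $g=f/(\mu w_0)+\op{O}(\ep+\tep)$. By Lemma \ref{lemma:mass} with $\rho=w$, the function $wg$ is admissible as well.

Insert Lemma \ref{lemma:parity} into the two numerators in \eqref{eq:population}. The terms of order zero cancel exactly, and so do the terms containing $\omega$. What remains is
\[
\Lambda f=\frac{\mu\big(\Lb(wf)-f\Lb w\big)}{\op{G}_\ep w}+\op{O}(\ep),\qquad
\Lambda^*f=\Lb^*(\mu wg)-\mu g\,\Lb w+\op{O}(\ep).
\]
No negative power of $\ep$ is left, so we may replace $w$, $\op{G}_\ep w$ and $g$ by their limits:
\begin{equation}\label{eq:limit}
\Lambda f=\frac{\Lb(w_0f)-f\Lb w_0}{w_0}+\op{O}(\ep+\tep),\qquad
\Lambda^*f=\Lb^*f-\frac{f\Lb w_0}{w_0}+\op{O}(\ep+\tep).
\end{equation}
Since $w_0$ is constant, the main terms are $\Lb f$ and $\Lb^*f$. The last assertion of the theorem is \eqref{eq:adapted}. \qed

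\subsection{Proof of Theorem \ref{thm:TMD}}\label{sec:proof_TMD}

The passage from \eqref{eq:population} to \eqref{eq:limit} uses only that $w\geq0$ is admissible and satisfies \eqref{eq:w} for some smooth positive function $w_0$ on $\Omega$. By the product rule, the first main term in \eqref{eq:limit} equals
\[
\Lb f+2\bar A_{ij}\nabla_if\,\nabla_j\log w_0 .
\]
Take $\tep=\ep$. For the target measure diffusion map, the large sample limit is \eqref{eq:population} with $w=\pi^{1/2}q/\op{H}_\ep q$. Then $w_0$ is a constant multiple of $\pi^{1/2}$, while $\Lb=\Delta$ and $\bar A=I$. This gives the first formula. For $D=I$, or equivalently $D=m^{-1}I$, the large sample limit is \eqref{eq:population} with $w=w_0=q$. This gives the other two. \qed

\end{appendices}

\end{document}
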